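\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Tr}{Tr}

\title{The barrier for groups of Lie type via a single eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Blasiak, Cohn, Grochow, Pratt, and Umans proved that the Cohn--Umans approach to matrix multiplication cannot reach exponent $2$ in finite groups of Lie type. They combined a Fourier-analytic bound on triple product property constructions with sharp estimates of Landazuri--Seitz and Fulman--Guralnick. We give a simpler proof of both the bound and the barrier.

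The bound, with its original constants, follows from the pigeonhole principle in the abelianization and an estimate for one eigenvalue. The barrier then requires only that the number of conjugacy classes be polynomial in the least dimension of a nonlinear irreducible representation. We also prove this last fact directly, so the two sharp estimates are no longer needed.
\end{abstract}

\section{Introduction}

Let $\omega$ be the infimum of the numbers $w$ for which $n \times n$ matrices can be multiplied in $O(n^w)$ arithmetic operations. It is conjectured that $\omega=2$, and a recent preprint \cite{OpenAI} announces $\omega \le 9/4$ over $\C$.

Cohn and Umans \cite{CU} showed how to bound $\omega$ using three subsets of a finite group with the \emph{triple product property}, and \cite{CKSU} obtained nontrivial bounds in this way. Later work identified groups in which the method cannot prove $\omega=2$, including abelian groups of bounded exponent (even for simultaneous constructions) and many nilpotent groups \cite{capset,BCCGU}. For arbitrary groups, Pratt \cite{Pratt} used the removal lemma to improve the trivial bound on the sizes of the subsets, but the saving is too small to give a barrier.

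The finite groups of Lie type were ruled out by Blasiak, Cohn, Grochow, Pratt, and Umans \cite{BCGPU}. Their proof, the only one we know of, expands a sixfold convolution over all irreducible representations and estimates the terms by repeated use of Parseval's identity and the Cauchy--Schwarz inequality. It then treats bounded and large rank separately, using the orders of the groups, the degree bounds of Landazuri and Seitz \cite{LS}, and the class number bounds of Fulman and Guralnick \cite{FG}.

\subsection{Results}

We reprove the main inequality \cite[Theorem~3.2]{BCGPU} as Theorem~\ref{thm:main}, and the barrier \cite[Corollary~3.4]{BCGPU} as Corollary~\ref{cor:lie}. There are two simplifications.

First, the inequality needs no Fourier analysis. We count the solutions of one equation twice. In $G$ the triple product property allows only trivial solutions, while modulo the commutator subgroup the pigeonhole principle forces many. The discrepancy is controlled by the top eigenvalue of a single operator. A few more lines remove the additive term from the inequality (Remark~\ref{rem:sharp}).

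Second, the barrier needs no sharp information about groups of Lie type. One polynomial inequality (Lemma~\ref{lem:poly}) suffices, and the deduction from it is the same in every rank. That inequality is immediate from \cite{LS,FG}, but it is weak enough to be proved by linear algebra and textbook facts about these groups.

The individual tools are known. Bounding an eigenvalue through its multiplicity is the method of Sarnak and Xue \cite{SX}, and our version adapts Gowers' \cite[Lemma~3.2]{Gowers}. The idea of applying quasirandomness to this problem, and the observation that one-dimensional representations do no harm, are due to \cite{BCGPU}. Our pigeonhole count is a character-free form of that observation, and it extends the argument for abelian groups in \cite[Lemma~3.1]{CU}. We also keep the convexity step of \cite{BCGPU}.

\subsection{Outline}

Section~\ref{sec:background} fixes notation. Section~\ref{sec:barrier} is a complete proof of the barrier, quoting the same two estimates as \cite{BCGPU}. Section~\ref{sec:elementary} removes those two citations and can be skipped by a reader who accepts them. Section~\ref{sec:open} lists some questions.

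\section{Background}\label{sec:background}

For a finite group $G$, write $G'$ for the commutator subgroup, $Z(G)$ for the center, and $k(G)$ for the number of conjugacy classes. The irreducible complex representations have dimensions $d_1,\dots,d_{k(G)}$, with $\sum_i d_i^2=|G|$. When $G$ is nonabelian, $n(G)$ denotes the least $d_i$ that exceeds $1$.

\begin{definition}[{\cite[Definition~2.1]{CU}}]
Nonempty subsets $S,T,U \subseteq G$ have the \emph{triple product property} if the equation
\begin{equation}\label{eq:tpp}
s's^{-1}\,tt'^{-1}\,u'u^{-1}=1 \qquad (s,s'\in S,\ \ t,t'\in T,\ \ u,u'\in U)
\end{equation}
holds only when $s=s'$, $t=t'$, and $u=u'$.
\end{definition}

Cohn and Umans \cite[Theorem~4.1]{CU} proved that every such triple satisfies
\begin{equation}\label{eq:cu}
(|S|\,|T|\,|U|)^{w/3} \le \sum_i d_i^w
\end{equation}
at $w=\omega$. A construction bounds $\omega$ by excluding the values of $w$ at which \eqref{eq:cu} fails. To prove a barrier, we must therefore show that \eqref{eq:cu} holds on a fixed interval $[2,2+\varepsilon]$.

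A \emph{group of Lie type} is the group of fixed points of a Steinberg endomorphism of a simple algebraic group of any isogeny type, or the quotient of that finite group by its center. These are the families in \cite[Table~22.1]{MT}, including the Suzuki and Ree groups. As in \cite{BCGPU}, direct products are not included. We write $r$ for the rank of the algebraic group and $q$ for the size of the field of definition. With finitely many exceptions,
\begin{equation}\label{eq:structure}
\text{$G'$ is perfect,}\qquad \text{$G_0:=G'/Z(G')$ is simple,}\qquad |G|\le (r+1)\,|G_0|
\end{equation}
(see \cite[\S24]{MT}).

\section{The barrier for groups of Lie type}\label{sec:barrier}

\subsection{Counting solutions twice}

\begin{theorem}\label{thm:main}
Let $G$ be a finite nonabelian group. Every triple $S,T,U\subseteq G$ with the triple product property satisfies
\[
|S|\,|T|\,|U| \le \frac{|G|^{3/2}}{n(G)^{1/2}}+|G|.
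\]
\end{theorem}

\begin{proof}
Let $N=|S|\,|T|\,|U|$. Give $\C[G]$ the inner product in which $G$ is an orthonormal basis, and set
\[
a=\sum_{s\in S,\,t\in T}s^{-1}t,\qquad b=\sum_{t\in T,\,u\in U}t^{-1}u,\qquad c=\sum_{s\in S,\,u\in U}s^{-1}u,\qquad e=\frac1{|G'|}\sum_{h\in G'}h.
\]
The element $e$ is central, and multiplication by $e$ is an orthogonal projection. By the triple product property, none of the sums $a,b,c$ has a repeated term, so $\|a\|\,\|b\|\,\|c\|=N$.

The number of solutions of \eqref{eq:tpp} is $\langle ab,c\rangle$, which thus equals $N$. The number of solutions modulo $G'$ is $|G'|\,\langle abe,c\rangle$. Modulo $G'$ the equation reads $s'tu'\equiv st'u$, so it says that two of the $N$ triples in $S\times T\times U$ have the same product in $G/G'$. By the pigeonhole principle (in its Cauchy--Schwarz form), there are at least $N^2/|G/G'|$ such ordered pairs. Hence the operator $Lx=axe-ax$ satisfies
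\begin{equation}\label{eq:gap}
\langle Lb,c\rangle \ge N^2/|G|-N.
\end{equation}

Let $\lambda$ be the largest eigenvalue of $L^*L$. Right multiplication by $G$ is unitary and commutes with $L$, so the $\lambda$-eigenspace is a representation of $G$. A vector spanning a one-dimensional subrepresentation is fixed by $G'$ and therefore killed by $L$. So either $\lambda=0$ or the eigenspace has dimension at least $n(G)$. In both cases
\begin{equation}\label{eq:trace}
n(G)\,\lambda\le \Tr L^*L=\sum_{g\in G}\|Lg\|^2=|G|\,\|ae-a\|^2\le |G|\,\|a\|^2.
\end{equation}
Thus $N^2/|G|-N\le\sqrt{\lambda}\,\|b\|\,\|c\|\le N\sqrt{|G|/n(G)}$, which is the theorem.
\end{proof}

\subsection{From the inequality to the barrier}

We use only one property of groups of Lie type.

\begin{lemma}\label{lem:poly}
There is an absolute constant $C>0$ such that all but finitely many groups $G$ of Lie type satisfy $n(G)\ge16$ and $k(G)\le n(G)^C$.
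\end{lemma}

\begin{proof}[First proof]
By \cite[Theorem~1.1]{FG}, $k(G)\le27.2\,q^r$; passing to a quotient cannot increase $k(G)$. By \cite{LS}, every nontrivial irreducible projective complex representation of $G_0$ has dimension at least $c_0q^r$, for an absolute constant $c_0>0$. (For Suzuki and Ree groups, replace $q$ with $\sqrt q$ in both bounds.) An irreducible representation of $G$ of dimension greater than $1$ is nontrivial on $G'$, so $n(G)\ge c_0q^r$ by \eqref{eq:structure}. Hence $C=2$ works once $q^r$ is large.
\end{proof}

\begin{corollary}\label{cor:lie}
For some absolute constant $\varepsilon>0$, inequality \eqref{eq:cu} holds for all $w\in[2,2+\varepsilon]$ and all triples with the triple product property in groups of Lie type. Thus these groups cannot give a bound on $\omega$ below $2+\varepsilon$.
\end{corollary}

\begin{proof}
Write $n=n(G)$, $k=k(G)$, and $N=|S|\,|T|\,|U|$. Suppose $G$ satisfies the conclusion of Lemma~\ref{lem:poly}. Since $16\le n\le|G|$, Theorem~\ref{thm:main} gives $N\le2|G|^{3/2}n^{-1/2}\le|G|^{3/2}n^{-1/4}$. For $2\le w\le2+1/(3C)$ it follows that
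\[
N^{w/3}\le|G|^{w/2}n^{-1/6}\le|G|^{w/2}k^{1-w/2}\le\sum_i d_i^w,
\]
where the last step is the power mean inequality.

Finitely many groups remain, and hence finitely many triples. Each has $N=\|a\|\,\|b\|\,\|c\|<|G|^{3/2}$, because equality would force $a=b=c=\sum_{g \in G} g$ and then $N=\langle ab,c\rangle=|G|^2$. So $N^{w/3}\le|G|\le\sum_i d_i^w$ for all $w\ge2$ close enough to $2$.
\end{proof}

\begin{remark}\label{rem:sharp}
Although we do not need it, the term $|G|$ can be deleted from Theorem~\ref{thm:main}. Put $x^\circ=x-xe$, so that $\langle Lb,c\rangle=\langle Lb^\circ,c^\circ\rangle$. The projection fixes $\sum_g g$, so $\|a^\circ\|^2\le|S|\,|T|\,(1-|S|\,|T|/|G|)$, and similarly for $b$ and $c$. Then \eqref{eq:gap} and \eqref{eq:trace} give
\[
N-|G|\le\sqrt{(|G|-|S|\,|T|)\,(|G|-|T|\,|U|)\,(|G|-|S|\,|U|)/n(G)}.
\]
By the AM--GM inequality, the right side is at most $B(1-N^{2/3}/|G|)$, where $B=|G|^{3/2}/n(G)^{1/2}$. If $N>B$, this implies $N\le|G|^{6/5}$, whereas $B\ge|G|^{5/4}$ because $n(G)^2\le|G|$. Hence $N\le B$.
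\end{remark}

\section{Elementary bounds for groups of Lie type}\label{sec:elementary}

We now prove Lemma~\ref{lem:poly} without \cite{LS,FG}. The bounds below are much weaker than the published ones (see also \cite{LP}), which is why their proofs are short.

\subsection{Conjugacy classes of isometries}

Let $V$ be an $m$-dimensional space over a finite field $\F$. Equip it with the zero form, a nondegenerate alternating or Hermitian form, or a quadratic form whose polar form is nondegenerate. In each case let $\beta$ be the bilinear or sesquilinear form, and let $\Gamma$ be the isometry group. The decomposition in the next proof is classical (see \cite{Wall,Milnor}). We use it only to give each conjugacy class a short description, and do not classify the classes.

\begin{lemma}\label{lem:classes}
The group $\Gamma$ has at most $|V|^5$ conjugacy classes.
\end{lemma}

\begin{proof}
Fix $g\in\Gamma$. By the rational canonical form, $V=V_1\oplus V_2\oplus\cdots$ is a direct sum of \emph{blocks}: invariant subspaces $V_i$, each spanned by the $g$-orbit of one vector $v_i$ and each having a unique minimal nonzero invariant subspace $Z_i$.

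We claim the blocks can be chosen so that $V_i\perp V_j$ whenever $|i-j|>1$. This is trivial for the zero form. Otherwise it suffices to find a nondegenerate subspace that is a block or a sum of two blocks, since we can then induct on its orthogonal complement. Let $V_1$ be a block of largest dimension, and choose $V_j$ not orthogonal to $Z_1$. The invariant subspace $V_1\cap V_j^\perp$ does not contain $Z_1$, so it is zero. By maximality of $\dim V_1$, the form pairs $V_1$ and $V_j$ perfectly. If either block is nondegenerate, we are done. If not, then $j\ne1$, $Z_1\perp V_1$, and $Z_j\perp V_j$. A minimal nonzero invariant subspace of the radical of $V_1\oplus V_j$ would consist of vectors $z_1+z_j$ with $z_1\in Z_1$ and $z_j\in Z_j$. For such a vector $z_1\perp V_j$ and $z_j\perp V_1$, so $z_1=z_j=0$. Thus $V_1\oplus V_j$ is nondegenerate, proving the claim.

For each $i$, record the dimension $m_i$ of $V_i$, the minimal polynomial of $g$ on $V_i$, the values $\beta(v_i,g^jv_i)$ and (for $i>1$) $\beta(v_{i-1},g^jv_i)$ for $0\le j<m_i$, and the value at $v_i$ of the quadratic form if there is one. This is a composition of $m$ together with at most $4m$ field elements, so there are at most $2^m|\F|^{4m}\le|V|^5$ possible records.

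The record determines the matrix of $g$ in the basis $\{g^jv_i : 0\le j<m_i\}$. It also determines $\beta$ in this basis, because $\beta(g^hv,g^jv_i)=\beta(v,g^{j-h}v_i)$ and $g^{j-h}v_i$ has known coordinates. A quadratic form is determined by $\beta$ and its values on a basis, and it is constant on $g$-orbits. So two elements with the same record are conjugate under the isometry that matches their bases.
\end{proof}

\subsection{Comparing the two parameters}

Besides \eqref{eq:structure}, we use the following standard descriptions, valid with finitely many exceptions (see \cite[Chapter~2]{KL} and \cite[Chapters~3 and~4]{Wilson}).
\begin{enumerate}
\item[(a)] If $r\le8$, then $|G|\le q^{248}$, and $G_0$ contains $\SL(2,q)$, $\PSL(2,q)$, or (for Suzuki groups) the affine group $\F_q\rtimes\F_q^\times$.
\item[(b)] If $r\ge9$, then $G_0\cong\Gamma'/Z(\Gamma')$ for a space $V$ as above with $m\ge r+1$. Moreover, $[\Gamma:\Gamma']\le4|\F|$, and $\Gamma'$ contains $\SL(\ell,\F)$ for $\ell=\lceil m/2\rceil-1$, acting naturally on a totally singular subspace.
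\end{enumerate}
We also use the elementary inequalities \cite{Gallagher}
\[
k(Y)/[X:Y]\le k(X)\le[X:Y]\,k(Y),\qquad k(X/K)\le k(X)\le|K|\,k(X/K),
\]
for a subgroup $Y$ and a normal subgroup $K$ of a finite group $X$. Our lower bound on $n(G)$ comes from the standard device of counting conjugate characters of a subgroup, which also underlies \cite{LS}.

\begin{proof}[Second proof of Lemma~\ref{lem:poly}]
Let $n=n(G)$. An irreducible representation of $G$ of dimension $n$ has a nontrivial irreducible constituent $W$ on $G'$. The center of $G'$ acts on $W$ by scalars, but the perfect group $G'$ does not. Conjugation therefore makes $\operatorname{End}(W)$ a nontrivial, and hence faithful, representation of $G_0$ of dimension at most $n^2$. If $E\ne1$ is an abelian subgroup of $G_0$, then some nontrivial character of $E$ occurs in $\operatorname{End}(W)$, along with all its conjugates under the normalizer of $E$. So $n^2$ is at least the number of these conjugates.

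In case (a), let $E\cong\F_q$ be the unitriangular matrices or the translations. Its normalizer induces multiplication by every nonzero square, so $n^2\ge(q-1)/2$. Thus $q\le n^4$ and $k(G)\le|G|\le n^{992}$.

In case (b), let $E\cong\F^{\ell-1}$ consist of the matrices $\left(\begin{smallmatrix}I&v\\0&1\end{smallmatrix}\right)$ in $\SL(\ell,\F)$. It meets $Z(\Gamma')$ trivially, so it embeds in $G_0$, and $\SL(\ell-1,\F)$ is transitive on its nontrivial characters. Since $m\ge10$, we get $n^2\ge|\F|^{\ell-1}-1\ge|V|^{1/5}$. By \eqref{eq:structure} and Lemma~\ref{lem:classes},
\[
k(G)\le(r+1)\,k(G_0)\le m\,k(\Gamma')\le4m|\F|\,k(\Gamma)\le|V|^6\le n^{60}.
\]

In both cases $|G|$ is bounded in terms of $n$, so only finitely many groups have $n<16$.
\end{proof}

\section{Open problems}\label{sec:open}

Remark~\ref{rem:sharp} gives $|S|\,|T|\,|U|\le|G|^{3/2}/n(G)^{1/2}$. Can the exponent of $n(G)$ be increased, at the cost of a constant factor?

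We have made no attempt to optimize $\varepsilon$. Can any group of Lie type prove even $\omega<3$ through \eqref{eq:cu}?

Finally, our argument does not answer the question in \cite{BCGPU} about alternating groups. For those groups $k(G)$ grows faster than every power of $n(G)$, so the analogue of Lemma~\ref{lem:poly} is false.

\end{document}
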